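\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oint}{\mathcal{O}}
\newcommand{\Lines}{\mathcal{L}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\bb}[1]{[\![ #1 ]\!]}

\begin{document}
\title{What It Costs to Kill Epsilons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A Polynomial Lower Bound over Two Letters via Algebraic Labels}
\institute{}
\maketitle

\begin{abstract}
We show that removing the $\epsilon$-transitions of a nondeterministic automaton over two letters can raise the number of transitions from $n$ to $n^{4/3-o(1)}$, however the $\epsilon$-free automaton is chosen. The previous lower bound, due to Hromkovi\v{c} and Schnitger, was of the form $n^{1+o(1)}$. Our automata come from systems whose labels are evaluated in a monoid built from a cyclic number field. The construction also gives, for every $\gamma>0$, digraphs with at most $m$ edges that need $m^{4/3-\gamma}$ edges to reach diameter $m^{o(1)}$, even if new vertices may be added. The exact exponent, which is at most $2$, remains open.
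\end{abstract}

\section{Introduction}

Every nondeterministic finite automaton (NFA) with $\epsilon$-transitions is equivalent to one without them. The textbook construction may square the number of transitions, and one would like to know how much of this growth is unavoidable. Hromkovi\v{c} and Schnitger~\cite{HS} nearly settled the matter for large alphabets: over $n$ letters, $O(n\log n)$ transitions can become $\Omega(n^2)$. Over two letters they obtained a gap of $O(n\log n)$ against $n\cdot 2^{c\sqrt{\log n}}$, for every $c<1/2$. This leaves open whether, over a fixed alphabet, elimination is always possible with $n^{1+o(1)}$ transitions.

In this paper we answer that question negatively, with a lower bound of $n^{4/3-o(1)}$ (Theorem~\ref{th:nfa}). To see where the difficulty lies, take a digraph, give its vertices binary names, and consider the automaton whose accepting runs have the shape
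\[
\text{initial}\ \xrightarrow{\ \text{name of } s\ }\ s\ \xrightarrow{\ \epsilon\ }\cdots\xrightarrow{\ \epsilon\ }\ t\ \xrightarrow{\ \text{name of } t\ }\ \text{final}.
\]
If names were single letters, an $\epsilon$-free automaton would have two steps in which to check that $s$ reaches $t$. With binary names it has logarithmically many steps, and it may pass through states unrelated to the graph. We therefore need a small graph whose reachability relation has no small \emph{shallow} representation of any kind.

Our notation resembles the treatment of internal behaviour by Bonchi, Milius, Silva and Zanasi~\cite{BMSZ}. They regard $\epsilon$ as the unit of a monoid of labels and split the semantics of a system in two: first collect the lists of labels along runs, then evaluate these lists, possibly modulo further equations. They use this to prove elimination sound, and do not consider its cost. Our hard automata can be described by a similar splitting. If the value of the labels read so far is stored in the state, all transitions become silent, and their closure is the evaluated semantics. Designing a hard automaton then amounts to designing a quotient of a free monoid. It must have few classes, so that the automaton is small, and yet retain much information about certain words.

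The underlying graph problem has its own history. Hesse~\cite{Hesse} showed that reducing the diameter of a sparse digraph by adding edges can require almost quadratically many of them. Bernstein et al.~\cite{B25} observed that his argument fails when new \emph{Steiner vertices} are allowed, and asked whether near-linear size and polylogarithmic diameter are then always attainable. This was recently refuted by Bernstein, Fleischmann, Haeupler, Hoppenworth and Saranurak~\cite[Theorem~1.3]{B26}. They give graphs with $n$ vertices and $m$ edges for which $O(m^{1+\gamma})$ added edges leave diameter $n^{1/56-O(\gamma)}$. Their theorem, combined with our Proposition~\ref{prop:names}, already yields an exponent $1+c$ for automata, with an unspecified $c>0$. What matters for automata is the size needed at small diameter, and for this we prove the exponent $4/3$. Our proof does not use their result.

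\paragraph{Synopsis.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:mot} relates automata to shallow networks and explains why commuting labels are not enough. Section~\ref{sec:quot} introduces the quotient of labels, and Section~\ref{sec:lower} derives the lower bounds from it. Proofs not given in the text are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Automata and networks}

An NFA has one initial state, a set of final states, and transitions labelled by letters or by $\epsilon$. Its \emph{size} is the number of transitions.

A \emph{network} is a finite digraph with disjoint sets $S$ of \emph{input} and $T$ of \emph{output} vertices. It \emph{computes} the relation of all $(s,t)\in S\times T$ such that there is a path from $s$ to $t$. Its size is the number of edges. It has \emph{depth at most $D$} if every related pair is joined by some path with at most $D$ edges. This includes the rectifier networks, or OR-circuits, of depth at most $D$ in the usual sense~\cite{JS}.

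In a \emph{layered} graph every edge leads from one layer to the next. A path is \emph{full} if it runs from the first layer to the last.

\subsection{Labels in a monoid}

Let $f$ label the edges of a digraph by elements of a monoid $M$, written additively. A path $\pi$ gives a list of labels, whose sum we denote by $f(\pi)$. The semantics of a pair of vertices is
\[
\bb{s,t}=\{f(\pi)\mid \pi \text{ is a path from } s \text{ to } t\}.
\]
This can be seen as an instance of the semantics of~\cite{BMSZ}. The \emph{unfolding} is the unlabelled digraph with vertices $(y,z)$, for $y$ a vertex and $z\in M$, and with an edge $(y,z)\to(y',z+f(e))$ for each edge $e\colon y\to y'$. Every path from $s$ lifts to exactly one path from $(s,0)$, and therefore
\begin{equation}\label{eq:unfold}
(t,z)\text{ is reachable from }(s,0)\quad\Longleftrightarrow\quad z\in\bb{s,t}.
\end{equation}

\subsection{Cyclic number fields}\label{ssec:fields}

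Let $K$ be a totally real Galois extension of $\Q$ of degree $p$ whose Galois group is cyclic, with generator $\sigma$. There are such fields of arbitrarily large degree: for an odd prime $u$, the maximal real subfield of the $u$-th cyclotomic field has degree $(u-1)/2$. We fix a $\Z$-basis of the ring of integers $\Oint$ and identify $\Oint$ with $\Z^p$. The trace $\Tr\colon K\to\Q$ is $\sigma$-invariant, and $\Tr(y^2)>0$ for $y\neq0$.

The next fact goes back to Ore~\cite{Ore} for finite fields. It underlies rank-metric codes over number fields~\cite{ALR}.

\begin{proposition}\label{prop:ore}
Every $\Q$-subspace $U\subseteq K$ of dimension at most $q$ is the kernel of a map $A=\sum_{g=0}^{q}\tau_g\sigma^g$ with coefficients $\tau_g\in K$.
\end{proposition}

We shall also use the following \emph{grid bound}. An affine subspace of dimension $j$ contains at most $N^j$ points of a grid with at most $N$ values per coordinate, because some $j$ coordinates determine its points.

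\section{Motivating examples}\label{sec:mot}

Iv\'an et al.~\cite{ILNST} related $\epsilon$-elimination over growing alphabets to networks of depth two. The first two examples show that over two letters the relevant depth is logarithmic.

\paragraph{NFA with word transitions.}
An automaton can be regrouped so that its transitions read words of length $D$. Each such word induces a relation on states, and the $D$ letters give an $\epsilon$-free automaton the time to cross a network of depth $D$ for that relation.

\begin{proposition}\label{prop:words}
Let $D\ge1$. Suppose that every relation computed by a network of size at most $(D+1)n$ is also computed in depth at most $D$ and size at most $N$. Then every NFA of size $n$ over $\{0,1\}$ has an $\epsilon$-free equivalent of size $O(D2^D(N+n))$.
\end{proposition}

For $D$ a small multiple of $\log n$, the factor $D2^D$ is a small power of $n$. So a polynomial gap for automata is impossible without a polynomial gap for networks of logarithmic depth.

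\paragraph{NFA reading repeated names.}
In the other direction, the automaton of the Introduction needs one change: each name is read twice. An equivalent $\epsilon$-free automaton must then know $s$ after the first quarter of the word, and must be committed to $t$ before the last quarter.

\begin{proposition}\label{prop:names}
Let a non-empty relation $R$ be computed by a network of size at most $m$, and put $\nu=\lceil\log_2 2m\rceil$. There is a language of binary words of length $4\nu$ such that
\begin{enumerate}
\item it is accepted by an NFA of size at most $(4\nu+1)m$;
\item every $\epsilon$-free NFA of size $N$ accepting it yields a network for $R$ of size at most $N$ and depth at most $2\nu+2$.
\end{enumerate}
\end{proposition}

\paragraph{Commuting labels.}
Hesse's graphs~\cite{Hesse} can be described as unfoldings. Take integer vectors in convex position as letters, and evaluate a word by its sum. No other word of length $L$ has the value of $v^L$, so straight paths are the only paths between their endpoints. Interleaving $k$ such systems gives a sparse graph with very many straight paths. But the $k$ systems commute, like independent actions in a Mazurkiewicz trace. With Steiner vertices one can make all $L$ moves of the first system in one step, then those of the second, and so on. This is the attack of~\cite{B25}.

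To prevent it we look at \emph{cross paths}. If a network routes two straight paths through one vertex, it also connects the start of each to the end of the other. Both connections must exist in the original graph. We shall arrange that they can be realized in only a few ways. A second, random labelling will then destroy the unwanted ones.

\section{A Quotient of Labels with Small Faces}\label{sec:quot}

The following data are fixed until the proof of Theorem~\ref{th:network}.

\spnewtheorem{assumption}[theorem]{Assumption}{\bfseries}{\upshape}
\begin{assumption}\label{ass}
Let $q\ge2$ and $k\ge1$ be integers, and let $K$ be a field as in Section~\ref{ssec:fields}, of degree $p\ge q^3$. Let $r$ be an integer that is sufficiently large in terms of these data and the basis of $\Oint$. Put $L=\lfloor r^{1/(8pq)}\rfloor-1$.
\end{assumption}

For $x\in K^q$ we write $\spn{x}\subseteq K$ for the $\Q$-span of the $q$ entries of $x$.

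\begin{definition}[Directions and faces]
A \emph{direction} is a tuple $w\in\Oint^q$ whose $pq$ coordinates lie in $\{0,\dots,r-1\}$. Let $V$ be the set of directions. The \emph{value} of $w$ is
\[
\Phi(w)=\bigl(w,\,C_0(w),\dots,C_q(w)\bigr)\in\Z^{p(2q+1)},
\qquad C_g(w)=\sum_{j=1}^q w_j\,\sigma^g(w_j).
\]
The \emph{face} of $v,v'\in V$ is $F(v,v')=\{w\in V\mid \spn{w-v}\subseteq\spn{v'-v}\}$.
\end{definition}

We have $F(v,v')=F(v',v)$ and $F(v,v)=\{v\}$. The grid bound gives $|F(v,v')|\le r^{q^2}$, whereas $|V|=r^{pq}$. Our quotient is the monoid morphism $V^*\to\Z^{p(2q+1)}$ that extends $\Phi$. Its essential property is that a word with the same value as $v^Lv'^L$, and the same length, uses only letters from the face.

\begin{proposition}[Face Lemma]\label{prop:face}
Let $v,v',w^1,\dots,w^{2L}\in V$ satisfy $\sum_{\ell}\Phi(w^\ell)=L\Phi(v)+L\Phi(v')$. Then every $w^\ell$ lies in $F(v,v')$.
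\end{proposition}

We also need faces that overlap as little as possible. Say that $v^1,\dots,v^r\in V^k$ are in \emph{general position} if $\spn{v^b_i-v^a_i}\cap\spn{v^c_i-v^a_i}=0$ for every component $i\le k$ and all pairwise distinct $a,b,c$. In that case
\begin{equation}\label{eq:general}
F(v^a_i,v^b_i)\cap F(v^a_i,v^c_i)=\{v^a_i\}\qquad\text{for all } i,a \text{ and all } b\neq c.
\end{equation}

\begin{proposition}\label{prop:general}
Every subset of $V^k$ with more than $r^{8kq^3}$ elements contains $r$ distinct elements in general position.
\end{proposition}

\subsection{A sparse part of the unfolding}

Let $X\subseteq\Z^{p(2q+1)}$ be the grid whose first $pq$ coordinates range over $\{0,\dots,r-1\}$ and whose other $p(q+1)$ coordinates range over $\{0,\dots,r^2-1\}$. Thus $|X|=r^{3pq+2p}$. For $(x,v)\in X\times V$, the \emph{ray} $(x,v)$ is the path with vertices
\[
(\ell,\;x+\ell\,\Phi(v)),\qquad \ell=0,\dots,L .
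\]
The union of a set $\Lambda$ of rays is a layered graph $\Delta$. Each edge of $\Delta$ has a well-defined direction and lies on exactly one ray. Paths in $\Delta$ may change direction where rays meet.

\begin{proposition}\label{prop:thin}
There is a set $\Lambda$ of at least $r^{4pq+2p-8q^2-1}$ rays whose union $\Delta$ has the following properties.
\begin{enumerate}
\item Each layer has at most $r|X|$ vertices.
\item For all $x\in X$ and $v,v'\in V$, at most $r$ full paths start in $(0,x)$ and use only directions in $F(v,v')$.
\end{enumerate}
\end{proposition}

\section{The Cost of Elimination}\label{sec:lower}

Fix $\Lambda$ and $\Delta$ as in Proposition~\ref{prop:thin}. The argument has three parts.
\begin{itemize}
\item[\bf\S1] We interleave $k$ copies of $\Delta$ and show that cross paths have private edges.
\item[\bf\S2] We add a second labelling and bound the sets of straight paths that a network can route through one vertex.
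\item[\bf\S3] We count the edges of a shallow network for the unfolding.
\end{itemize}

\paragraph{\bf\S1: Interleaving.}
Let $\Gamma$ be the following graph with layers $0,\dots,kL$. A vertex in layer $\ell k+i$, where $0\le i<k$, is a $k$-tuple of vertices of $\Delta$. Its first $i$ components lie in layer $\ell+1$ of $\Delta$, and the others in layer $\ell$. An edge out of this vertex advances component $i+1$ along an edge of $\Delta$. Full paths of $\Gamma$ correspond bijectively to $k$-tuples of full paths of $\Delta$.

A \emph{line} is a full path given by $k$ rays from $\Lambda$. Let $\Lines$ be the set of lines, so that $|\Lines|=|\Lambda|^k$. A line $\lambda$ has a first vertex $s(\lambda)$, a last vertex $t(\lambda)$ and a tuple of directions $v(\lambda)\in V^k$. It is determined by $v(\lambda)$ and any one of its vertices.

\begin{lemma}\label{lem:lines}
\begin{enumerate}
\item Two vertices of $\Gamma$ whose layers differ by at least $k$ lie on at most one common line.
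\item Let $\lambda,\mu$ be lines, possibly equal, such that $s(\lambda)$ reaches $t(\mu)$ and $s(\mu)$ reaches $t(\lambda)$. Then every path from $s(\lambda)$ to $t(\mu)$ uses in component $i$ only directions in $F(v_i(\lambda),v_i(\mu))$. There are at most $r^k$ such paths.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Every component advances at least once between the two vertices, and the number of its steps is known from the layers. Its displacement therefore determines its direction.

(2) Let $(x,v)$ and $(x',v')$ be the $i$-th rays of $\lambda$ and $\mu$. The given path leads in component $i$ from $x$ to $x'+L\Phi(v')$. A path from $s(\mu)$ to $t(\lambda)$ leads from $x'$ to $x+L\Phi(v)$. The values of these $2L$ steps add up to $L\Phi(v)+L\Phi(v')$, so the Face Lemma applies. The count follows from Proposition~\ref{prop:thin}(2). \qed
\end{proof}

\begin{lemma}[Private edges]\label{lem:private}
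Let $\lambda_1,\dots,\lambda_r$ be pairwise vertex-disjoint lines whose direction tuples are in general position. For $a\ne b$ let $\pi_{ab}$ be a path from $s(\lambda_a)$ to $t(\lambda_b)$, and put $\pi_{aa}=\lambda_a$. Then each $\pi_{ab}$ with $a\neq b$ has an edge lying on no other $\pi_{cd}$.
\end{lemma}
\begin{proof}
Write $v^a=v(\lambda_a)$. Lemma~\ref{lem:lines}(2) applies to every pair of these lines. Suppose that an edge $e$ of $\pi_{ab}$ also lies on $\pi_{cd}$, where $(c,d)\ne(a,b)$.

If $d\neq b$, follow $\pi_{ab}$ up to and including $e$, and continue along $\pi_{cd}$. This is a path from $s(\lambda_a)$ to $t(\lambda_d)$. Hence the part of $\pi_{ab}$ up to and including $e$ uses in component $i$ only directions in $F(v^a_i,v^b_i)\cap F(v^a_i,v^d_i)$. By~\eqref{eq:general} this set is $\{v^a_i\}$. That part starts in $s(\lambda_a)$, so $e$ lies on $\lambda_a$.

If $d=b$, then $c\neq a$. Follow $\pi_{cb}$ until $e$, and $\pi_{ab}$ from $e$ on. In the same way, the part of $\pi_{ab}$ from $e$ on uses only directions in $F(v^b_i,v^a_i)\cap F(v^b_i,v^c_i)=\{v^b_i\}$. It ends in $t(\lambda_b)$, so $e$ lies on $\lambda_b$.

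If every edge of $\pi_{ab}$ were shared, this path would lead from $\lambda_a$ to $\lambda_b$ using only edges of these two lines. That is impossible, since they are vertex-disjoint. \qed
\end{proof}

\paragraph{\bf\S2: A second labelling.}
Put $Z=2r^k$ and let $f$ label the edges of $\Gamma$ by elements of $\Z/Z\Z$. Call a set of lines \emph{coherent} if
\[
f(\mu)\in\bb{s(\lambda),t(\mu)}\qquad\text{for all }\lambda,\mu\text{ in the set}.
\]

\begin{proposition}\label{prop:coherent}
The labelling $f$ can be chosen so that every coherent set of pairwise vertex-disjoint lines has at most $r^{8kq^3}$ elements.
\end{proposition}
\begin{proof}
Choose the labels independently and uniformly. Fix lines $\lambda_a$ and paths $\pi_{ab}$ as in Lemma~\ref{lem:private}, and consider the $r(r-1)$ equations
\begin{equation}\label{eq:hash}
f(\pi_{ab})=f(\lambda_b)\qquad(a\neq b).
\end{equation}
Select one private edge on each $\pi_{ab}$ with $a\ne b$, and condition on the labels of all other edges. Each equation contains exactly one selected label, with coefficient $1$, and different equations contain different ones. So all equations hold with probability $Z^{-r(r-1)}$.

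There are at most $|\Lines|^r$ choices of the lines. For each of them there are at most $r^{kr(r-1)}$ choices of the paths, by Lemma~\ref{lem:lines}(2). The probability that some choice satisfies~\eqref{eq:hash} is thus at most $(|\Lines|\,2^{-(r-1)})^r$. This is less than $1$, because $|\Lines|$ is bounded by a polynomial in $r$. Fix $f$ for which no choice satisfies~\eqref{eq:hash}.

Distinct lines in a coherent set have distinct direction tuples. Indeed, if $v(\lambda)=v(\mu)$, then by Lemma~\ref{lem:lines}(2) a path from $s(\lambda)$ to $t(\mu)$ must be $\lambda$ itself. So $t(\lambda)=t(\mu)$ and $\lambda=\mu$.

Now suppose that a coherent set consists of more than $r^{8kq^3}$ pairwise disjoint lines. By Proposition~\ref{prop:general}, some $r$ of them have direction tuples in general position. Coherence supplies paths satisfying~\eqref{eq:hash}, a contradiction. \qed
\end{proof}

\paragraph{\bf\S3: Counting.}
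Let $G$ be the unfolding of $\Gamma$ under this labelling. Its inputs are the vertices $(y,0)$ with $y$ in the first layer, and its outputs are all $(y,z)$ with $y$ in the last layer. Put
\[
\alpha=k(3pq+2p+2)+pq+1,\qquad
\beta=k(4pq+2p-16q^3-8q^2-1)-2 .
\]

\begin{proposition}\label{prop:count}
The network $G$ is acyclic and has size at most $r^\alpha$. Every network of depth at most $L$ computing the same relation has size at least $r^\beta$.
\end{proposition}
\begin{proof}
The graph $G$ is layered. Each layer has at most $Z(r|X|)^k$ vertices, and each vertex has out-degree at most $|V|$. So the size is at most $2kL\,r^{\alpha-1}\le r^\alpha$.

Let $H$ compute the same relation in depth at most $L$. For each line $\lambda$, equation~\eqref{eq:unfold} lets us fix a path in $H$ from $(s(\lambda),0)$ to $(t(\lambda),f(\lambda))$ with at most $L$ edges. Call it the \emph{route} of $\lambda$. For a vertex $u$ of $H$, let $\Lines_u$ be the set of lines whose route visits $u$. If $\lambda,\mu\in\Lines_u$, then $H$ connects $(s(\lambda),0)$ to $(t(\mu),f(\mu))$, and hence so does $G$. By~\eqref{eq:unfold}, the set $\Lines_u$ is coherent.

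Choose a maximal family of pairwise vertex-disjoint lines in $\Lines_u$, and let $Y_u$ be the set of all their vertices. If $u$ is an input or output $(y,z)$, add $y$ to $Y_u$. By maximality, every line in $\Lines_u$ meets $Y_u$. By Proposition~\ref{prop:coherent},
\[
|Y_u|\le (kL+1)\,r^{8kq^3}+1\le r^{8kq^3+1}.
\]

Let $u_0,\dots,u_D$ be the route of a line $\lambda$. Pick vertices $y_j\in Y_{u_j}$ on $\lambda$, with $y_0=s(\lambda)$ and $y_D=t(\lambda)$. Their layers go from $0$ to $kL$ in $D\le L$ steps. So for some $j$ the layers of $y_j$ and $y_{j+1}$ differ by at least $k$. By Lemma~\ref{lem:lines}(1) these two vertices determine $\lambda$. Charge $\lambda$ to the edge $u_j\to u_{j+1}$.

An edge $u\to u'$ is charged at most $|Y_u||Y_{u'}|\le r^{16kq^3+2}$ times. Hence $H$ has at least $|\Lambda|^k\,r^{-16kq^3-2}\ge r^\beta$ edges. \qed
\end{proof}

It remains to choose the parameters.

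\begin{theorem}[Shallow networks]\label{th:network}
For every $\gamma>0$ there is $\delta>0$ such that the following holds for all sufficiently large $m$. Some relation is computed by an acyclic network of size at most $m$, while every network of depth at most $m^\delta$ computing it has size at least $m^{4/3-\gamma}$.
\end{theorem}
\begin{proof}
Take $k=q$. Since $p\ge q^3$, we have
\[
\frac{\alpha}{kpq}\le 3+\frac6q,\qquad \frac{\beta}{kpq}\ge 4-\frac{25}q .
\]
Fix $q\geq 7$ so large that these bounds give $\beta/\alpha>4/3-\gamma$, and then fix $K$. Given $m$, put $r=\lfloor m^{1/\alpha}\rfloor$. For large $m$ we have $r^\alpha\le m$ and $r^\beta\ge m^{4/3-\gamma}$, and also $L\ge m^\delta$ for $\delta=1/(9pq\alpha)$. Now apply Proposition~\ref{prop:count}. \qed
\end{proof}

\begin{theorem}[Elimination over two letters]\label{th:nfa}
For every $\gamma>0$ and all sufficiently large $n$, some finite language over $\{0,1\}$ is accepted by an NFA with at most $n$ transitions, while every $\epsilon$-free NFA accepting it has at least $n^{4/3-\gamma}$ transitions.
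\end{theorem}
\begin{proof}
Apply Theorem~\ref{th:network} with $\gamma/2$ and $m=\lfloor n/(5\log_2 n)\rfloor$. Pass the resulting relation to Proposition~\ref{prop:names}. For large $n$ we have $(4\nu+1)m\le n$ and $2\nu+2\le m^\delta$. So the language has an NFA of size at most $n$, and every $\epsilon$-free NFA for it has size at least $m^{4/3-\gamma/2}\ge n^{4/3-\gamma}$. \qed
\end{proof}

A \emph{Steiner shortcut} of a digraph is a supergraph, possibly with new vertices, that has the same reachability relation on the old vertices. Its \emph{diameter} is the largest finite distance between old vertices. A Steiner shortcut of a network is again a network for the same relation, so Theorem~\ref{th:network} gives the following.

\begin{corollary}
For every $\gamma>0$ there is $\delta>0$ such that, for all large $m$, some acyclic digraph with at most $m$ edges has no Steiner shortcut of diameter at most $m^\delta$ with fewer than $m^{4/3-\gamma}$ edges.
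\end{corollary}

\begin{remark}
Several ingredients are borrowed. Straight lattice paths, their interleaving, and charging a path to one long edge come from Hesse~\cite{Hesse}. Making such a product harder by randomness was proposed in~\cite{B25}, in the form of edge deletion. Isolating a face by a non-negative polynomial is the classical argument for neighbourly polytopes~\cite{Gale}. The bound of~\cite{B26} is obtained by test functions, and we claim no priority for using such functions against Steiner shortcuts. The random choice in Proposition~\ref{prop:thin} resembles that of subspace-evasive sets~\cite{PR}, and the restrictions in Proposition~\ref{prop:general} follow proofs of the sunflower lemma~\cite{ALWZ}.
\end{remark}

\section{Discussion}

Over every alphabet with at least two letters, eliminating $\epsilon$-transitions has a polynomial cost. This holds already for acyclic automata accepting words of logarithmic length. We have not determined the exponent: it lies between $4/3$ and $2$. By Propositions~\ref{prop:words} and~\ref{prop:names}, the remaining question is one about networks of logarithmic depth.

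The value $4/3$ can be read off the quotient. The entries $w$ of $\Phi(w)$ contribute a factor $|V|$ to the number of states, and the entries $C_g(w)$ contribute about $|V|^2$. So each copy has about $|V|^3$ states per layer and about $|V|^4$ rays. A quotient with fewer classes and similarly small faces would be a natural route to a larger exponent. Finally, both $\Lambda$ and $f$ are chosen at random, and it would be interesting to attain the same exponent with explicit automata.

\appendix
\section{Proofs of Sections~\ref{sec:prelim} and~\ref{sec:mot}}

\begin{proof}[of Proposition~\ref{prop:ore}]
We use induction on $\dim U$, with powers of $\sigma$ up to $\dim U$. For $U=0$ take the identity. Suppose that $A$ has kernel $U$ and that $u\notin U$. Put $y=A(u)\neq0$ and
\[
A'(x)=y\,\sigma(A(x))-\sigma(y)\,A(x).
\]
This map has the required form, with one more power of $\sigma$. We have $A'(x)=0$ iff $\sigma$ fixes $A(x)/y$, that is, iff $A(x)\in\Q y$. So the kernel of $A'$ is $U+\Q u$. \qed
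\end{proof}

\begin{proof}[of Proposition~\ref{prop:words}]
After deleting unreachable states, at most $n+1$ remain. For $w\in\{0,1\}^D$, let $R_w$ relate two states if some path between them spells $w$. Take $D+1$ copies of the $\epsilon$-transitions, and join consecutive copies by the transitions for the successive letters of $w$. This is a network for $R_w$ of size at most $(D+1)n$.

Replace it by a network of depth at most $D$ and size at most $N$, and add a loop at each output. Related pairs are now joined by walks of length exactly $D$. Unroll this network into $D$ layers of edges, and label the $i$-th layer by the $i$-th letter of $w$. Identify the inputs at the start and the outputs at the end with the original states. Do this for every $w$.

Finally, for each original state and each word of length less than $D$ accepted from it, attach a fresh path that spells the word and ends in a final state. For the empty word this means making the state final. The result is $\epsilon$-free, accepts the same language, and has size at most $D2^D(N+2n+2)$. \qed
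\end{proof}

\begin{proof}[of Proposition~\ref{prop:names}]
At most $2m$ vertices of the network are not isolated. Give them distinct names $\bar s\in\{0,1\}^\nu$, and consider the language
\[
\{\,\bar s\,\bar s\,\bar t\,\bar t\mid (s,t)\in R\,\}.
\]

(1) Label all edges of the network by $\epsilon$. From a new initial state, attach a path spelling $\bar s\bar s$ to each named input $s$. From each named output $t$, attach a path spelling $\bar t\,\bar t$ to a new final state. This adds at most $4\nu m$ transitions.

(2) Take an $\epsilon$-free NFA for the language and delete the states that lie on no accepting run. All accepted words have length $4\nu$. So all words leading to a given state have the same length, which we call its \emph{level}.

Let $x$ have level $\nu$, and fix a word $w'$ accepted from $x$. If $w$ leads to $x$, then $ww'$ is accepted, so $w$ equals the first $\nu$ letters of $w'$. Hence exactly one word leads to $x$, and it is the name of an input $s_x$. Symmetrically, exactly one word is accepted from a state $x'$ of level $3\nu$, and it is the name of an output $t_{x'}$.

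Keep the states of levels $\nu,\dots,3\nu$ and the transitions between them, without labels. Add the inputs and outputs as new vertices, with edges $s_x\to x$ and $x'\to t_{x'}$. Each new edge can be charged to a discarded transition into $x$ or out of $x'$, so the size is at most $N$. Every path from an input to an output has $2\nu+2$ edges.

If $(s,t)\in R$, an accepting run on $\bar s\bar s\bar t\,\bar t$ gives a path from $s$ to $t$. Conversely, a path from $s$ to $t$ gives an accepted word that begins with $\bar s$ and ends with $\bar t$, and so $(s,t)\in R$. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:quot}}

\begin{proof}[of Proposition~\ref{prop:face}]
By Proposition~\ref{prop:ore}, choose $A=\sum_{g=0}^q\tau_g\sigma^g$ with kernel $\spn{v'-v}$. For $w\in V$ define
\[
P(w)=\sum_{j=1}^q\Tr\bigl(A(w_j-v_j)^2\bigr).
\]
Since $K$ is totally real, $P(w)\ge0$, with equality exactly when $w\in F(v,v')$. In particular $P(v)=P(v')=0$.

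We claim that $P(w)$ is an affine function of $\Phi(w)$. Expanding the squares gives a constant, a term that is $\Q$-linear in $w$, and the term $\sum_j\Tr(A(w_j)^2)$. The last is a sum of expressions of the following form, with $0\le g\le h\le q$:
\[
\sum_{j=1}^q\Tr\bigl(\tau_g\tau_h\,\sigma^g(w_j)\,\sigma^h(w_j)\bigr)
=\Tr\bigl(\sigma^{-g}(\tau_g\tau_h)\,C_{h-g}(w)\bigr).
\]
Here we used the invariance of the trace. The right-hand side is $\Q$-linear in $C_{h-g}(w)$, which proves the claim.

Both sides of the hypothesis are sums of $2L$ values of $\Phi$. By the claim, $\sum_\ell P(w^\ell)=LP(v)+LP(v')=0$. Hence every $P(w^\ell)$ is zero. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:general}]
Put $\theta=r^{-8q^2}$. For $w\in K^q$ and $x\in\Q^q$ write $w\cdot x=\sum_j x_jw_j$.

Starting from the given set, repeat the following step while possible. If for some $i$ and $x$ the function $v\mapsto v_i\cdot x$ is not constant on the current set, but takes one value on at least a $\theta$-fraction of it, keep only the elements with that value.

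For each $i$, the vectors $x$ giving a constant function form a subspace of $\Q^q$. Each step enlarges one of these $k$ subspaces and shrinks none, so there are at most $kq$ steps. The given set has more than $\theta^{-kq}$ elements, so the final set $E$ has at least two. On $E$, every non-constant function $v\mapsto v_i\cdot x$ takes each value with probability less than $\theta$.

Draw $r$ elements of $E$ independently and uniformly. Since some function $v\mapsto v_i\cdot x$ is not constant, two given draws coincide with probability less than $\theta$.

Next consider three of the draws, $u,v,w$, and a component $i$. Suppose that $\spn{v_i-u_i}\cap\spn{w_i-u_i}\neq0$. Choose a basis of each of the two spaces among the entries of the corresponding tuple. Together these form a linearly dependent family of at most $2q$ vectors in $\Z^p$, with coordinates of absolute value less than $r$. Cramer's rule, applied to a minimal dependent subfamily, gives $x,y\in\Z^q$ with
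\begin{equation}\label{eq:dep}
(w_i-u_i)\cdot x=(v_i-u_i)\cdot y\neq0
\end{equation}
and with entries of absolute value at most $(2q)!\,r^{2q-1}$. The two sides are non-zero because each basis is independent. For large $r$ there are at most $r^{4q^2}$ pairs $(x,y)$ within this bound.

Fix $u,v,x,y$. If $w\mapsto w_i\cdot x$ is constant on $E$, the left side of~\eqref{eq:dep} vanishes, so~\eqref{eq:dep} fails. Otherwise~\eqref{eq:dep} holds with probability less than $\theta$ over the choice of $w$.

Altogether, the draws fail to be distinct and in general position with probability at most $(r^2+kr^{3+4q^2})\,\theta$, which is less than $1$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:thin}]
Property~(1) holds for every $\Lambda$. The coordinates of $C_g(v)$ are $O(r^2)$, so each layer has $O(L^{p(2q+1)})\cdot|X|$ vertices, with a constant independent of $r$. Moreover $L^{p(2q+1)}\le L^{3pq}\le r^{3/8}$.

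For property~(2), fix $x,v,v'$. Let $U=\spn{v'-v}$, and let $W$ be the $\Q$-span of $\Phi(F(v,v'))$. An element of the face has the form $v+u$ with $u\in U^q$. Its value is the sum of $\Phi(v)$, a term linear in $u$, and $(0,C_0(u),\dots,C_q(u))$. The linear terms span at most $q^2$ dimensions. The last term lies in the span of the at most $q^2$ vectors
\[
\bigl(0,\;y\,y',\;y\,\sigma(y'),\dots,y\,\sigma^q(y')\bigr),
\]
where $y,y'$ range over a basis of $U$. Thus $\dim W\le 2q^2+1\le3q^2$.

Call a ray $(x',w)$ \emph{relevant} to $(x,v,v')$ if $w\in F(v,v')$ and $x'\in x+W$. By the grid bound there are at most $r^{q^2}(r^2)^{3q^2}=r^{7q^2}$ relevant rays. Consider a path as in~(2), and an edge of it that leaves $(\ell,y)$ in direction $w$. Then $y\in x+W$. The edge lies on the ray $(y-\ell\Phi(w),w)$, which is therefore relevant.

Put each of the $r^{4pq+2p}$ rays into $\Lambda$ independently with probability $r^{-8q^2}$. For a given triple $(x,v,v')$, the probability that at least $8pq$ relevant rays are chosen is at most $(r^{7q^2-8q^2})^{8pq}\le r^{-8pq}$. There are $r^{5pq+2p}\le r^{7pq}$ triples. The expected size of $\Lambda$ is $r^{4pq+2p-8q^2}$, which tends to infinity. By Chebyshev's inequality, $|\Lambda|$ is at least half of this with probability tending to $1$. So we can fix $\Lambda$ of the required size that contains fewer than $8pq$ relevant rays for every triple.

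It remains to count paths. We first show that a path in $\Delta$ between two vertices of a ray with direction $w$ follows that ray. Extend it along the ray to a full path, whose steps have total value $L\Phi(w)$. List these steps twice and apply the Face Lemma with both directions equal to $w$. It shows that every step has direction $w$.

Consequently, the edges that a path takes from any one ray are consecutive. A full path as in~(2) is therefore determined by saying, for each relevant ray in $\Lambda$, either that it is unused or at which of the layers $0,\dots,L-1$ its use begins. This leaves at most $(L+1)^{8pq}\le r$ possibilities. \qed
\end{proof}

\end{document}
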